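# What a narrow spectral hole measures in a disordered quantum magnet

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A narrow spectral hole is usually read as the mark of isolated oscillators. In LiHo$_{0.045}$Y$_{0.955}$F$_4$, Fano-shaped holes with quality factor $Q\approx10^5$ and an asymmetry $q$ tunable through zero have been taken as evidence for localized two-level clusters. Here we derive an exact identity for the depth of such a hole, valid at any pump amplitude. For incoherently relaxing two-level clusters it limits the depth to order $1/Q$ of the static susceptibility, roughly a thousand times less than the reported data imply. For the coherent cluster model proposed for this material, we prove that the strongly driven response is a featureless Debye curve up to an explicit error. A magnet that thermalizes internally, by contrast, supports deep Fano holes of arbitrarily high $Q$. Its lineshape follows from its single-frequency response, and $q$ vanishes at the maximum of the in-phase susceptibility, as observed. Such a magnet can realize any prescribed dependence of $q$ on drive, including a dissipationless zero crossing. These signatures therefore do not establish many-body localization, and we give a two-pump measurement that separates the two explanations.

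---

An interacting quantum system may act as its own heat bath, or disorder may prevent it from doing so.<sup>1</sup> The two possibilities are hard to tell apart in a solid, where only bulk quantities are accessible. Spectral hole burning appears to offer a way: if a pump alters the absorption only very near its own frequency, one infers that it has addressed isolated degrees of freedom.

The dilute Ising magnet LiHo$_{0.045}$Y$_{0.955}$F$_4$ shows such holes<sup>2</sup> when it is weakly linked to its refrigerator.<sup>3</sup> Silevitch, Tang, Aeppli and Rosenbaum<sup>4</sup> found that they are millihertz-wide Fano resonances<sup>5</sup> whose asymmetry can be swept through zero. They attributed the holes to localized two-level spin clusters, and the zero to a vanishing matrix element. The most detailed subsequent theory, by Buchhold et al.,<sup>6</sup> obtains Fano lines from three-level schemes within small clusters. Its basic calculation uses the rotating wave approximation, whereas the Rabi frequency of a full Ho moment exceeds the pump frequency by four orders of magnitude.

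Holes are known to have other origins. The beat between pump and probe can modulate a slow population<sup>7</sup> or the temperature of an optical cavity,<sup>8</sup> and broad holes occur in spatially homogeneous models of glasses.<sup>9</sup> We borrow the beat mechanism from Refs. 7 and 8. What we add are nonperturbative bounds on the holes that clusters can produce, and laws for $q$ and $Q$ in a thermalizing magnet. These laws derive a coincidence, between $q=0$ and the maximum of the in-phase response, that Ref. 4 supported by a plausibility argument.

We first summarize the measurements. The Results section states the identity, the bounds and the thermal lineshape, and the Discussion sets out their limits and an experimental test. All proofs are in Methods. We report no new data or simulations.

## Review of the experimental system

The field along the Ising axis is a pump plus a probe,

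$$h(t)=a\cos\omega t+b\cos(\omega+\delta)t . \tag{1}$$

We write $I=a^2$ and $\beta=1/k_BT$, and use $\langle\cdot\rangle$ for time averages. In terms of the magnetization $\mathcal M(t)$, the drive and probe susceptibilities are

$$\chi_d=\frac2a\langle\mathcal M e^{i\omega t}\rangle\Big|_{b=0},\qquad \chi(\delta)=\frac2b\langle\mathcal M e^{i(\omega+\delta)t}\rangle .$$

Unless stated otherwise $b\to0$, and $\chi(0)$ means the limit $\delta\to0$. Single and double primes denote real and imaginary parts.

A Fano line of half-width $\gamma$ has the form

$$\chi''(\delta)=B+A\frac{(\delta+q\gamma)^2}{\delta^2+\gamma^2},\qquad Q=\frac{\omega}{2\gamma}. \tag{2}$$

Its depth, from wings to center, is $D=A(1-q^2)$. The depth is carried by the symmetric part of the absorption,

$$S(\delta)=\tfrac12\left[\chi''(\delta)+\chi''(-\delta)\right]-\chi''(0), \tag{3}$$

which equals $D\delta^2/(\delta^2+\gamma^2)$ for Eq. (2). Any bound $|S(\delta)|\le K|\delta|/\omega$, evaluated at $\delta=\gamma$, therefore gives $|D|\le K/Q$.

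At $T=0.11$ K, $\omega/2\pi=202$ Hz and $b=20$ mOe, Ref. 4 reports the following.

1. The hole has $Q\approx10^5$.
2. The parameter $q$ crosses zero at $a=0.45$ Oe, where $\chi_d'$ has a maximum. Above the crossing, the low-frequency side of the line is enhanced.
3. The fitted $\chi''(0)$ vanishes at the crossing.

The area of the resonance is quoted as $2\times10^{-6}$ of the whole spectrum. On a logarithmic frequency axis the two areas are $\pi D/2Q$ and $\pi\chi_0/2$, where $\chi_0$ is the static susceptibility. We accordingly take $D\sim0.1\chi_0$ as the observed order of magnitude.

The proposed model is a set of independent clusters with

$$H=-\Delta\sigma^x-\mu h(t)\sigma^z , \tag{4}$$

in which the pump selects $2\Delta\approx\hbar\omega$. A cluster of $n$ aligned ions has $\mu\approx6.9\,n\,\mu_B$, and $n\approx250$ has been inferred at low frequency.<sup>2</sup>

## Results

We begin with any finite quantum or classical system obeying a master equation $\dot\rho=\mathcal L_h\rho$, with magnetization operator $M$. Both $\mathcal L$ and $M$ may depend smoothly on $h$. We assume only that the pumped system approaches a unique periodic state $\rho(t)$. Then

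$$\chi(0)=\frac{d(I\chi_d)}{dI}. \tag{5}$$

This relation is known in the theory of nonlinear circuits and control.<sup>10</sup> Here it fixes the meaning of the third observation. The pump power absorbed by the spins is $\omega I\chi_d''/2$, so $\chi''(0)=0$ says that this power is stationary in $I$. It does not require the power, or any matrix element, to vanish.

Our starting point is an identity that holds away from the line center. Let $G_\delta$ be the inverse of $\partial_t-i\delta-\mathcal L$ on periodic traceless operators. Define $\xi(t)$ so that $\mathrm{Tr}\,\xi(t)\eta$ is the total extra work subsequently drawn from the pump when the state is displaced by $\eta$ at time $t$. With $c=\cos\omega t$ and $|\delta|<\omega/2$,

$$S(\delta)=-\frac{\delta}{a\omega}\,\mathrm{Im}\Big\langle \mathrm{Tr}\,\xi\,G_\delta[c\,(\partial_h\mathcal L)\rho]+c\,\mathrm{Tr}\,M\,G_\delta[\dot\rho]\Big\rangle . \tag{6}$$

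Across a narrow line, $\delta/\omega$ is of order $1/Q$. A deep hole needs something large inside the average to compensate.

Incoherently relaxing two-level clusters have nothing of this kind. Let the levels be $\pm\lambda(h)$, with $\lambda^2=\Delta^2+(\varepsilon+\mu h)^2$ for an arbitrary static bias $\varepsilon$. Let the polarization $r$ obey

$$\dot r=-w(h)\,[r-\tanh\beta\lambda(h)],\qquad \mathcal M=r\,\partial_h\lambda .$$

The rate $w(h)>0$ may be fast or slow and may describe activation or incoherent tunneling. Set $\kappa=a\max_{|h|\le a}|\partial_h\ln w|$. For any ensemble of such clusters, at any temperature and pump amplitude,

$$|S(\delta)|\le4(1+\kappa)\,e^{2\beta\mu a}\chi_0\frac{|\delta|}{\omega},\qquad\text{and hence}\qquad |D|\le\frac{4(1+\kappa)\,e^{2\beta\mu a}}{Q}\,\chi_0 . \tag{7}$$

Here $\kappa$ and $\mu$ are the largest values in the ensemble. The order $1/Q$ is attained.

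Even for $n=250$, Eq. (7) gives $D\lesssim10^{-4}(1+\kappa)\chi_0$ at the reported crossing. The observed depth would need $\kappa\sim10^3$, meaning a rate that changes by a factor $e$ over about 0.5 mOe. A 20 mOe probe would be far outside the linear regime of such a cluster.

We turn next to the coherent model (4), retaining the finite probe amplitude. We use the Bloch equation with relaxation toward the instantaneous Curie polarization,<sup>11</sup>

$$\dot{\mathbf r}=\mathbf B\times\mathbf r-w\left(\mathbf r-\tfrac12\beta\hbar\mathbf B\right),\qquad \mathbf B=\left(\nu,\,0,\,2\mu h/\hbar\right), \tag{8}$$

where $\nu=2\Delta/\hbar$ and $\mathcal M=\mu r_z$. Suppose that $b\le a/10$, $0<|\delta|\le\omega/100$ and $2\mu a\ge100\hbar\omega$, all of which hold in the experiment. Then for every $w>0$,

$$\left|\chi(\delta)-\frac{\beta\mu^2\,w}{w-i(\omega+\delta)}\right|\le31\,\beta\mu^2\left(\frac\nu\omega\right)^2\frac{\hbar\omega}{\mu b}. \tag{9}$$

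The subtracted term is a Debye curve, which has no hole. At the experimental parameters the right side is $0.033\,(\nu/\omega)^2/n$ times the static susceptibility $\beta\mu^2$. For resonant clusters this fraction is about $10^{-3}$ at $n=25$ and $10^{-4}$ at $n=250$. Longer coherence does not help, because the bound is independent of $w$.

Equation (6) also constrains clusters with any number of levels and any internal interactions. Consider

$$\dot\rho=-\frac i\hbar[H_h,\rho]-\mathcal R_h(\rho-\pi_h),\qquad H_h=H_0-hM ,$$

where $\pi_h$ is the equilibrium state and $H_0$ and $M$ are traceless. Norms are Hilbert–Schmidt norms. For traceless $X$ and $|h|\le a$, assume

$$\mathrm{Re\,Tr}\,X^\dagger\mathcal R_hX\ge w\|X\|^2,\qquad \|\mathcal R_hX\|,\ \|a\,\partial_h\mathcal R_hX\|\le\Lambda w\|X\| .$$

Put $\mu=\|M\|$ and $W=\max\|H_h\|$. Let $p$ bound the norms of $a\,\partial_h\pi_h$ and of the traceless part of $\pi_h$. The quasienergies<sup>12</sup> $e_j$ of the pumped cluster define frequencies $(e_j-e_k)/\hbar+l\omega$, where $j\ne k$ or $l\neq0$. Let $g$ be the distance from $\{0,\delta\}$ to these frequencies, or $w$ if that is larger. Then

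$$|S(\delta)|\le8\Lambda^3\,\frac{pW}{a^2}\left(1+\frac{3\mu a}{\hbar g}\right)\frac{|\delta|}{\omega}. \tag{10}$$

Suppose the cluster parameters are bounded and the fraction of clusters with $g<y$ is $O(y/\omega)$, as for smooth inhomogeneous broadening. The mean of $\omega/g$ is then $O(\ln(\omega/w))$. At fixed pump, a hole of width comparable to $w$ has $D=O(Q^{-1}\ln Q)$.

We now consider the opposite of localization: a magnet whose only slow variable is its internal energy $U$. In the spirit of the spin-temperature description of Casimir and du Pré,<sup>13</sup> we write

$$\dot m=V(m,h,U),\qquad \dot U=h\dot{\mathcal M}+\sigma\dot h^2-F(U). \tag{11}$$

The vector $m$ collects finitely many magnetic modes, and $\mathcal M$ is linear in $m$. The function $V$ is smooth, odd under $(m,h)\to(-m,-h)$, and linearly stable at $m=h=0$. The second equation is the first law, with heat flow $F$ to the refrigerator and eddy-current heating $\sigma\ge0$. Mean-field Ising spins that flip by exchanging energy with one common reservoir are an example.

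Let $\chi_L(\omega,U)$ be the ordinary linear susceptibility at energy $U$. The mean heating power is $P=\frac12\omega I(\chi_L''+\sigma\omega)$. Take a working point where

$$P=F,\qquad \gamma\equiv\partial_UF-\partial_UP>0 .$$

As $I$ and $F$ are scaled down together, $Q=\omega/2\gamma$ grows without limit. For large $Q$ there is a stable periodic state with $\chi_d=\chi_L+O(1/Q)$. Uniformly for bounded $\delta/\gamma$, and with errors $O(1/Q)$,

$$\chi(\delta)=\chi_d+Z\,\frac{\gamma}{\gamma-i\delta},\qquad Z=\frac{P\,\partial_U\chi_L}{\gamma}=I\,\frac{d\chi_d}{dI}. \tag{12}$$

The imaginary part of Eq. (12) is the Fano line (2), centered on the pump at every pump frequency, with

$$D=-Z'',\qquad q=\frac{Z'}{|Z|-Z''}. \tag{13}$$

The depth stays finite as $Q\to\infty$. Both $D$ and $q$ are determined by a measurement made without the probe.

In particular, whenever there is a hole ($D>0$), **$q$ has the sign of $d\chi_d'/dI$ and passes through zero at a maximum of $\chi_d'$.** Beyond the maximum $q<0$, so absorption is enhanced below the pump frequency. The location of the crossing and its direction both agree with the second observation, with no adjustable parameter. Physically, the pump warms the sample through the peak of $\chi_L'(T)$. Equation (12) also shows the hole fading as the thermal link is strengthened, since $Z\propto1/\gamma$.

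The linewidth is tied to thermodynamics. With $C=dU/dT$ and $z=-\partial\ln\chi_L''/\partial\ln T$, the relation $D=-P\,\partial_U\chi_L''/\gamma$ becomes

$$Q=\frac{D}{\chi_d''}\;\frac{CT}{z\,(\chi_d''+\sigma\omega)\,a^2}. \tag{14}$$

For an estimate we assume representative values per ion: $C\sim k_B$, $z\sim5$, $D\sim\chi_d''\sim0.2\beta\mu^2$, and $\sigma\omega\lesssim\chi_d''$. Then $Q\sim(k_BT/\mu a)^2$, which is $3\times10^5$ for a single Ho moment at 0.11 K and 0.45 Oe. The observed order of magnitude appears without any long-lived coherence.

Finally, the full pattern of Fano lines is realizable. Let $q(I)$ and $\gamma(I)>0$ be any smooth functions on a closed interval of positive intensities. There is a magnet of the form (11), with one Debye mode and an increasing heat flow $F$, that has these asymmetries and widths and has

$$B=0,\qquad \chi''(0)=q^2\chi_d'' . \tag{15}$$

The errors are $O(1/Q)$ as the overall scale of $\gamma$ is reduced. Its dissipation has a quadratic zero at every simple zero of $q$, as reported in Ref. 4.

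## Discussion

The contrast between the two pictures is one of energy storage. The product $QDa^2$ is an energy. Equation (7) limits it to order $\chi_0a^2$, a few times $10^{-6}k_BT$ per ion for a Curie-sized $\chi_0$. In Eq. (14) it is of order $CT/z$. The reported hole corresponds to a few hundredths of $k_BT$ per ion, close to the thermal scale.

Two simultaneous pumps produce two holes, and this has been offered as evidence for independent clusters.<sup>2,4</sup> A thermalizing magnet does the same, but with a further signature. Apply commensurate pumps of amplitudes $a_j$ and distinct frequencies $\omega_j$, depositing powers $P_j$. A probe at $\omega_k+\delta$ then produces a resonant response $Z_{jk}\gamma/(\gamma-i\delta)$ at every $\omega_j+\delta$, with

$$Z_{jk}=\frac{a_j}{a_k}\,\frac{P_k\,\partial_U\chi_L(\omega_j)}{\gamma},\qquad\text{so that}\qquad Z_{12}Z_{21}=Z_{11}Z_{22}. \tag{16}$$

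If the pumps address disjoint, independent sets of clusters, then $Z_{12}=Z_{21}=0$. The ratio $Z_{12}Z_{21}/Z_{11}Z_{22}$ is thus 1 in one picture and 0 in the other. Measuring it requires only detection at an additional frequency.

Our conclusions have limits. The bounds apply to the stated master equations. Equation (8) has a single relaxation rate, and its Curie law is marginal at $n=250$, where $\beta\mu a\approx0.5$. Equation (10) contains the large factor $\mu a/\hbar g$, so it does not numerically exclude multilevel clusters at $Q=10^5$. Nor do we exclude clusters that combine a fast absorber with a slow shelving state. We show that localization is unnecessary for the observed holes, which leaves open whether it occurs in the material.

We also have not fitted the data. Equation (11) forces $q=0$ to coincide with an extremum of $\chi_d'(I)$, but it only permits the hole to be complete there. In a transverse-field scan it places the zero of $q$ where $\partial\chi_L'/\partial T=0$, which remains to be checked. It does not account for pump-induced changes in the broad spectrum<sup>2</sup> beyond those due to heating.

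## Conclusions

An exact identity limits how deep a narrow spectral hole can be. Incoherent two-level clusters with smoothly varying rates fall short of the hole in LiHo$_{0.045}$Y$_{0.955}$F$_4$ by orders of magnitude, and so do large resonant clusters in the strongly driven Bloch model. A thermalizing magnet gives the Fano shape, the position and direction of the zero crossing, and the order of magnitude of $Q$. It can also reproduce the dissipationless point. Equation (16) tests directly whether this mechanism operates in the material.

## Methods

*Proof of Eqs. (5) and (6).* Here $h=a\cos\omega t$ and $s=\sin\omega t$. Traceless solutions of the master equation decay, so $G_\delta$ exists for real $\delta$. A field perturbation $f(t)e^{-i\delta t}$, with $f$ periodic, changes the state by $e^{-i\delta t}G_\delta[f(\partial_h\mathcal L)\rho]$. Define

$$R_{f_1f_2}(\delta)=\langle f_1\,\mathrm{Tr}\,M\,G_\delta[f_2(\partial_h\mathcal L)\rho]\rangle .$$

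Taking $f=c-is$ and projecting with $c+is$ gives

$$\chi(\delta)=R_{cc}+R_{ss}+i(R_{sc}-R_{cs})+\langle\mathrm{Tr}\,\rho\,\partial_hM\rangle .$$

The dynamics preserves Hermiticity, so each $R(-\delta)$ is the complex conjugate of $R(\delta)$. Hence

$$S(\delta)=\mathrm{Re}\left[R_{sc}(\delta)-R_{sc}(0)-R_{cs}(\delta)+R_{cs}(0)\right]. \tag{17}$$

We use the resolvent identity $G_\delta-G_0=i\delta G_0G_\delta=i\delta G_\delta G_0$. The power operator is $-\dot hM=a\omega sM$. By the definition of $\xi$, we have $\langle\mathrm{Tr}\,\xi X\rangle=a\omega\langle s\,\mathrm{Tr}\,MG_0X\rangle$ for every periodic traceless $X$. Therefore

$$R_{sc}(\delta)-R_{sc}(0)=\frac{i\delta}{a\omega}\langle\mathrm{Tr}\,\xi\,G_\delta[c(\partial_h\mathcal L)\rho]\rangle .$$

Differentiating the master equation in time gives $G_0[s(\partial_h\mathcal L)\rho]=-\dot\rho/a\omega$. Therefore

$$R_{cs}(\delta)-R_{cs}(0)=-\frac{i\delta}{a\omega}\langle c\,\mathrm{Tr}\,M\,G_\delta[\dot\rho]\rangle .$$

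Substitution in Eq. (17) proves Eq. (6).

At $\delta=0$ the responses of $\mathcal M$ to $c$ and $s$ are $\partial_a\mathcal M$ and $-\dot{\mathcal M}/a\omega$. One integration by parts gives $\chi(0)=\frac12\partial_a(a\chi_d)+\frac12\chi_d$, which is Eq. (5).

*Proof of Eq. (7).* The traceless sector is one-dimensional, and $G_\delta=(\partial_t-i\delta+w)^{-1}$. The kernel $w(t')\exp(-\int_{t'}^tw)$ is positive and integrates to one over $t'<t$. Hence $|G_\delta[wX]|\le\max|X|$.

Let $r_{\rm eq}=\tanh\beta\lambda$ and $L=\max_{|h|\le a}|\partial_hr_{\rm eq}|$. Since $r$ is a weighted average of past values of $r_{\rm eq}$, we have $|r-r_{\rm eq}|\le2aL$. The two sources in Eq. (6) are

$$cw\left[\partial_hr_{\rm eq}-(r-r_{\rm eq})\,\partial_h\ln w\right]\qquad\text{and}\qquad -w(r-r_{\rm eq}).$$

Their images under $G_\delta$ are bounded by $(1+2\kappa)L$ and $2aL$.

The excess work solves $-\dot\xi+w\xi=-\dot\lambda$. Thus $\xi=\lambda-\bar\lambda$, where $-\dot{\bar\lambda}+w\bar\lambda=w\lambda$. This makes $\bar\lambda$ a weighted average of future values of $\lambda$. Since $|\partial_h\lambda|\le\mu$, it follows that $|\xi|\le2\mu a$. Equation (6) now gives

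$$|S|\le\frac{|\delta|}{a\omega}\left[2\mu a(1+2\kappa)L+2\mu aL\right]=4(1+\kappa)\,\mu L\,\frac{|\delta|}\omega .$$

The static susceptibility, evaluated at $h=0$, is

$$\chi_0=\mu^2\left[\left(1-\frac{\Delta^2}{\lambda^2}\right)\beta\,\mathrm{sech}^2\beta\lambda+\frac{\Delta^2}{\lambda^2}\frac{\tanh\beta\lambda}{\lambda}\right]\ge\beta\mu^2\,\mathrm{sech}^2\beta\lambda .$$

Also $|\partial_h\ln\mathrm{sech}^2\beta\lambda|\le2\beta\mu$, so $\mu L\le e^{2\beta\mu a}\chi_0$. Both $S$ and $\chi_0$ add over clusters, which proves Eq. (7).

To see that the order is attained, take $\lambda=\mu h$ and $w=w_0(1+h/2a)$, with $\beta\mu a\ll1$ and $w_0\ll\omega$. To leading order $\langle\xi\rangle=-\mu a/4$ and the first image is $\beta\mu w_0/[2(w_0-i\delta)]$. The second term of Eq. (6) is smaller by a factor $w_0/\omega$. This gives $\gamma=w_0$ and $D=\chi_0/16Q$.

*Proof of Eq. (9).* Write $\Omega=2\mu h/\hbar$, $\Omega_a=2\mu a/\hbar$, $\theta=\beta\hbar/2$ and $\Omega_0^2=1.12\,\Omega_a\omega$. Define

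$$\psi=\frac{\Omega_0^2}{\Omega^2+\Omega_0^2},\qquad k=\frac{\Omega}{\Omega^2+\Omega_0^2}.$$

Then $\psi+k\Omega=1$ and $|k|\le1/2\Omega_0$. Since $|\dot\Omega|\le\Omega_0^2$, we also have $|\dot k|\le\psi$.

The hypotheses allow us to write $\Omega=E(t)\cos\varphi(t)$ with $E\ge0.9\Omega_a$ and $|\dot\varphi-\omega|\le0.01\omega$. An interval in which $\varphi$ advances by $\pi$ lasts at least $3/\omega$. On such an interval $\int\psi\,dt\le\pi\Omega_0/(0.891\,\Omega_a\omega)\le4/\Omega_0$. Summing over intervals,

$$\langle\psi\rangle\le\frac{4\omega}{3\Omega_0},\qquad\int_{-\infty}^te^{-w(t-t')}\psi\,dt'\le\frac4{\Omega_0}\left(1+\frac\omega{3w}\right). \tag{18}$$

Let $z_0$ be the steady solution of $\dot z_0=-w(z_0-\theta\Omega)$, which gives the Debye term in Eq. (9). It obeys $|z_0|\le z_m$ and $|\dot z_0|\le1.01\,\omega z_m$, where

$$z_m=\frac{1.1}{0.99}\,\frac{\theta\Omega_aw}{\sqrt{w^2+\omega^2}} .$$

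The remainder $\mathbf d=\mathbf r-z_0\hat{\mathbf z}=(x,y,\zeta)$ satisfies

$$\dot{\mathbf d}=\mathbf B\times\mathbf d-w\mathbf d+w\theta\nu\,\hat{\mathbf x}-\nu z_0\,\hat{\mathbf y}. \tag{19}$$

We first bound $|\mathbf d|$. Let $(\tilde x,\tilde y,\tilde z)$ be the undamped precession that equals a unit vector $\mathbf e$ at time $t$. Then

$$\mathbf e\cdot\mathbf d(t)=\nu\int_{-\infty}^te^{-w(t-t')}\,(w\theta\tilde x-z_0\tilde y)\,dt' .$$

The first term is at most $\theta\nu$. In the second, $\dot{\tilde x}=-\Omega\tilde y$ gives $\tilde y=\psi\tilde y-k\dot{\tilde x}$. Integrating by parts and using Eq. (18) bounds that term by

$$\frac{\nu z_m}{\Omega_0}\left[8\left(1+\frac\omega{3w}\right)+\frac12+\frac{w+1.01\omega}{2w}\right]\le\frac{\nu z_m}{\Omega_0}\,\frac{9w+3.2\omega}{w}\le10.62\,\frac{\theta\nu\Omega_a}{\Omega_0}.$$

Since $\Omega_a/\Omega_0\ge9.4$, we obtain $|\mathbf d|\le d_m=10.8\,\theta\nu\Omega_a/\Omega_0$.

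We now extract the component at $\omega_b=\omega+\delta$. The $x$ component of Eq. (19) gives $y=\psi y+k(w\theta\nu-\dot x-wx)$. Another integration by parts yields

$$|\langle ye^{i\omega_bt}\rangle|\le2d_m\langle\psi\rangle+\frac{|w-i\omega_b|\,d_m+w\theta\nu}{2\Omega_0}.$$

The $z$ component gives $(w-i\omega_b)\langle\zeta e^{i\omega_bt}\rangle=\nu\langle ye^{i\omega_bt}\rangle$. Using $|w-i\omega_b|\ge\max(w,0.99\omega)$,

$$|\langle\zeta e^{i\omega_bt}\rangle|\le\frac\nu{\Omega_0}\left(3.2\,d_m+\frac{\theta\nu}2\right)\le\frac{31\,\theta\nu^2}\omega .$$

Multiplication by $2\mu/b$ gives Eq. (9).

*Proof of Eq. (10).* For periodic operators use the inner product $(X,Y)=\langle\mathrm{Tr}\,X^\dagger Y\rangle$ and its norm. The operator $\mathcal K=\partial_t+(i/\hbar)[H,\cdot\,]$ is anti-self-adjoint. In terms of the Floquet modes $\phi_j(t)$, its eigenvectors are $e^{il\omega t}|\phi_j\rangle\langle\phi_k|$, with eigenvalues $i[(e_j-e_k)/\hbar+l\omega]$. Let $\Pi$ project onto those with $j=k$ and $l=0$. Operators in the range of $\Pi$ commute with each other at equal times.

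Since $G_\delta^{-1}=\mathcal K-i\delta+\mathcal R$, we have $\|G_\delta\|\le1/w$. The traceless parts $\rho^\circ$ and $\pi^\circ$ satisfy $\rho^\circ=G_0\mathcal R\pi^\circ$. As $\Lambda\ge1$,

$$\|\rho^\circ\|\le\Lambda p,\qquad\|\rho-\pi\|\le2\Lambda p,\qquad\|\mathcal K\rho^\circ\|\le2\Lambda^2wp .$$

The power operator is $\dot H=\mathcal KH$, so $\xi=G_0^\dagger\mathcal KH=-H+G_0^\dagger\mathcal R^\dagger H$. Hence $\|\xi\|\le2\Lambda W$.

For $O=\xi$ or $O=cM$, set $Y=G_\delta^\dagger O$. Then $\|Y\|\le\|O\|/w$ and $\|(\mathcal K-i\delta)Y\|\le2\Lambda\|O\|$. For any periodic $N$ with $\|N(t)\|\le N_m$, we claim

$$|(Y,[N,\rho])|\le8\Lambda^2pN_m\|O\|/g . \tag{20}$$

If $g=w$, this follows from the bound $2N_m\|\rho^\circ\|\|Y\|$. Otherwise the definition of $g$ gives

$$\|(1-\Pi)\rho^\circ\|\le2\Lambda^2wp/g,\qquad\|(1-\Pi)Y\|\le2\Lambda\|O\|/g .$$

The term $(\Pi Y,[N,\Pi\rho^\circ])$ vanishes by cyclicity of the trace. What remains is $(Y,[N,(1-\Pi)\rho^\circ])+((1-\Pi)Y,[N,\Pi\rho^\circ])$. Each of these is at most half the right side of Eq. (20).

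The first source in Eq. (6) is $(i/\hbar)[cM,\rho]$ plus a relaxation term of norm at most $3\Lambda^2wp/a$. The second is $-(i/\hbar)[H,\rho]$ plus a term of norm at most $2\Lambda^2wp$. The average in Eq. (6) is therefore bounded by

$$2\Lambda W\left(\frac{8\Lambda^2p\mu}{\hbar g}+\frac{3\Lambda^2p}a\right)+\mu\left(\frac{8\Lambda^2pW}{\hbar g}+2\Lambda^2p\right).$$

Using $\mu a\le W$ gives Eq. (10).

*Proof of Eqs. (12), (13) and (16).* We treat several commensurate pumps at once, with $P=\sum_jP_j$. Rescale $h$ and $m$ by $\sqrt\epsilon$, and $F$, $P$, $\gamma$ and $\delta$ by $\epsilon$, so that $\epsilon\propto1/Q$. Because $V$ is odd, Eq. (11) becomes

$$\dot m=-\mathsf K(U)m+\mathsf v(U)h+O(\epsilon),\qquad\dot U=\epsilon J,\qquad J=h\dot{\mathcal M}+\sigma\dot h^2-F . \tag{21}$$

Write $U=\bar U+\epsilon\tilde U$, with $\bar U$ constant and $\langle\tilde U\rangle=0$. Periodic solutions obey the equation for $m$, together with $\dot{\tilde U}=J-\langle J\rangle$ and $\langle J\rangle=0$.

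At $\epsilon=0$ this system is triangular. The operator $\partial_t+\mathsf K$ is invertible on periodic functions and fixes $m$. The condition $\langle J\rangle=P-F=0$ fixes $\bar U$, with derivative $-\gamma\ne0$. Integration then fixes $\tilde U$. The implicit function theorem gives a periodic solution within $O(\epsilon)$ of this one.

Add a probe $f(t)e^{-i\epsilon\delta t}$ with $f=e^{-i\omega_kt}$, and linearize. The same decomposition applies. If $u$ is the amplitude of the change in $\bar U$, the averaged condition acquires the term $-i\delta u$. At $\epsilon=0$ the magnetization changes by

$$\mathcal M_1=\chi_L(\omega_k)\,e^{-i\omega_kt}+u\sum_ja_j\,\mathrm{Re}\left[\partial_U\chi_L(\omega_j)\,e^{-i\omega_jt}\right]. \tag{22}$$

The part of $\langle f\dot{\mathcal M}+h\dot{\mathcal M}_1+2\sigma\dot h\dot f\rangle$ independent of $u$ is $\omega_ka_k[\chi_L''(\omega_k)+\sigma\omega_k]=2P_k/a_k$. The averaged condition is therefore

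$$(\gamma-i\delta)\,u=2P_k/a_k . \tag{23}$$

The linearized system at $\epsilon=0$ thus has a bounded inverse, uniformly for bounded $\delta$ with $\mathrm{Im}\,\delta\ge0$. The system at small $\epsilon$ differs from it by $O(\epsilon)$, and by a Neumann series so does the solution.

This also proves stability. The multipliers of the period map associated with $\mathsf K$ stay inside the unit circle. The remaining multiplier is $1+O(\epsilon)$, and invertibility for $\mathrm{Im}\,\delta\ge0$ places it inside as well.

Equations (22) and (23) give Eq. (16), and Eq. (12) for a single pump. Differentiating $P=F$ gives $I\,d\bar U/dI=P/\gamma$, which is the second form of $Z$.

Finally, the imaginary part of Eq. (12) is $\chi_d''+(Z''\gamma^2+Z'\gamma\delta)/(\gamma^2+\delta^2)$. It equals Eq. (2) when

$$Z'=2Aq,\qquad Z''=A(q^2-1),\qquad B=\chi_d''-A . \tag{24}$$

Then $|Z|-Z''=2A$, and Eq. (13) follows.

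*Proof of Eq. (15).* Given $q(I)$, solve

$$I\frac{d\chi_d''}{dI}=(q^2-1)\chi_d'',\qquad I\frac{d\chi_d'}{dI}=2q\chi_d'' ,$$

with initial values that keep both parts positive on the interval. Choose any $\sigma>0$ and put $P(I)=\frac12\omega I(\chi_d''+\sigma\omega)$. Define the increasing function $U(I)$ by $dU/dI=P/(I\gamma)$.

Take one mode, $\tau(U)\dot{\mathcal M}=\chi_s(U)h-\mathcal M$, and at $U=U(I)$ set

$$\tau=\frac{\chi_d''}{\omega\chi_d'},\qquad\chi_s=\frac{|\chi_d|^2}{\chi_d'},\qquad F=P(I).$$

Then $\chi_L=\chi_s/(1-i\omega\tau)=\chi_d$, and power balance holds at $U(I)$. The relaxation rate is $\partial_UF-\partial_UP=(P/I)/(dU/dI)=\gamma$, as prescribed. Equation (24) gives the prescribed $q$, with $A=\chi_d''$ and $B=0$. The heat flow increases with $U$ because $dP/dI=\frac12\omega(q^2\chi_d''+\sigma\omega)>0$.

Replacing $\gamma$ by $\epsilon\gamma$ rescales $U$ by $1/\epsilon$ and produces exactly the form (21). The errors are therefore $O(1/Q)$.
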